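# A negative answer to Douglas's invertibility question for harmonic symbols on the Bergman space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is a harmonic polynomial with no zeros in the closed unit disc whose Toeplitz operator on the Bergman space has a nontrivial kernel. This settles the Douglas question for harmonic symbols. Among the spaces with reproducing kernel $(1-\langle z,w\rangle)^{-m}$ on the ball of $\mathbb C^n$, the Hardy space of the disc is the only one on which zero-free pluriharmonic polynomials always give invertible operators. The Fredholm version of the question also has a negative answer.

## 1. Introduction

For $m>0$ let $H_m(\mathbb B_n)$ be the Hilbert space on the unit ball of $\mathbb C^n$ with reproducing kernel $(1-\langle z,w\rangle)^{-m}$. This scale contains the Drury–Arveson space ($m=1$), the Hardy space ($m=n$) and the Bergman space ($m=n+1$). The Toeplitz operator with pluriharmonic polynomial symbol $f=g+\bar h$ is $T_f=M_g+M_h^*$, and its Berezin transform is $f$.

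For $m>1$, the space $A_m=H_m(\mathbb D)$ consists of the holomorphic functions in $L^2(\mathbb D,(1-|z|^2)^{m-2}dA)$. There $T_\varphi u=P(\varphi u)$ is defined for every bounded $\varphi$, with $P$ the orthogonal projection onto $A_m$.

Eschmeier and Langendörfer [EL], extending work of Brown–Halmos and Louhichi–Olofsson, characterized the Toeplitz operators with pluriharmonic symbol by an algebraic identity, for integer $m$. We study the basic spectral question about these operators.

**The Douglas question.** *If $f$ is bounded and harmonic and $\inf_{\mathbb D}|f|>0$, must $T_f$ be invertible?*

### Previous results

Douglas [D] asked this for the Hardy space of the disc. There the answer is yes for symbols continuous on $\overline{\mathbb D}$, and Wolff [W] found a discontinuous counterexample.

On the Bergman space $A_2$ the answer is known to be yes for:

- real-valued $f$ (McDonald–Sundberg [MS], 1979);
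- $f$ with $\inf|f|>\frac{2\sqrt2}{3}\sup|f|$ (Zhao–Zheng [ZZ]);
- $f=\alpha g+\beta\bar g$ with $g\in H^\infty$ (Yoneda [Y]);
- $f=\bar z^N+\alpha z^N+\beta$ (Cui–Lu–Yang–Zu [CLYZ]);
- $f=\bar z+h$ with $h$ in the disc algebra (Wang–Zhao [WZ], 2026, extending [GZZ]).

For non-harmonic symbols and for measures, a lower bound on the Berezin transform does not imply invertibility [ZZ, CLZ]. The harmonic case is recorded as open in [WZ], where it is called "the most natural, important, and difficult case" of the question.

### New results

**Theorem A.** *For every $m>1$ there is a harmonic polynomial $f$ with no zeros in $\overline{\mathbb D}$ such that both $T_f$ and $T_f^*$ have nontrivial kernel on $A_m$.*

**Theorem B.** *Let $n\ge1$ and $m>0$. The following are equivalent:*

1. *$T_f$ is invertible on $H_m(\mathbb B_n)$ for every pluriharmonic polynomial $f$ without zeros in $\overline{\mathbb B}_n$.*
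2. *$n=m=1$.*

**Theorem C.** *For every $m>1$ there is a bounded harmonic function $\Phi$ with $|\Phi|\ge2$ on $\mathbb D$ such that, for every $|\zeta|\le1$, the operator $T_\Phi-\zeta$ is not semi-Fredholm on $A_m$.*

All three follow from a result about one explicit family of symbols. Let
$$a(z)=\log\Big(i\,\frac{1+z}{1-z}\Big)$$
be the conformal map of $\mathbb D$ onto the strip $S=\{x+iy:0<y<\pi\}$. For $R>0$ put
$$\kappa=1+i,\qquad c=\kappa R,\qquad F(y)=e^{-cy},\qquad \Sigma=F([0,\pi]).$$
The set $\Sigma$ is an arc of a logarithmic spiral.

**Theorem D.** *Fix $m>1$. For every sufficiently large $R$ there is $r_0<1$ such that, for $r_0<r<1$, the Toeplitz operator on $A_m$ with symbol $F(\operatorname{Im}a(rz))$ has an eigenvalue outside $\Sigma$.*

This symbol takes its values in $\Sigma$ and has the form $\bar k/h$, with $h,k$ holomorphic and zero-free. If $\lambda$ is the eigenvalue, then $\bar k-\lambda h$ is a harmonic counterexample.

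The proof runs as follows. As $r\to1$, the operators behave like finite sections of a translation-invariant operator on $S$. In Sections 2 and 3 we show that, if there were no eigenvalues off $\Sigma$, an explicit Cauchy integral would continue analytically to $\mathbb C\setminus\Sigma$. In Section 4 we show that it does not. The argument proves existence and gives no numerical bound on the degree in Theorem A.

The use of normalized determinants is inspired by the work of Schmidt–Spitzer [SS] and Hirschman [H] on non-selfadjoint Toeplitz matrices. The Fourier diagonalization in Section 2 is well known; see [V].

Throughout Sections 2–4, $m>1$ is fixed and $p=m-1>0$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and identify bounded functions with multiplication operators. Standard facts about Fredholm determinants are in [S].

## 2. A Szegő limit formula

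### Transfer to the strip

The inverse of $a$ is $\psi(z)=(e^z-i)/(e^z+i)$, and $1-|\psi|^2=2|\psi'|\sin y$. Hence $u\mapsto(u\circ\psi)(\psi')^{m/2}$ is a constant multiple of a unitary operator from the weighted $L^2$ space of the disc onto
$$L^2(S,\mu),\qquad d\mu=(\sin y)^{p-1}\,dx\,dy.$$
It preserves holomorphy and carries $T_\varphi$ to $T_{\varphi\circ\psi}$. We now work on $S$. The Bergman projection $P$ commutes with real translations, and its kernel satisfies
$$|K(z,w)|=C_m\Big|\sinh\frac{z-\bar w}{2}\Big|^{-m}.$$

Write $r=\tanh(L/2)$ with $L\ge1$, and set
$$a_L(z)=a(r\psi(z))=z+\operatorname{Log}(1+ie^{-L-z})-\operatorname{Log}(1-ie^{z-L}),\qquad \phi_L=\operatorname{Im}a_L.$$
Differentiating,
$$a_L'(z)=\frac{1-e^{-2L}}{(1+ie^{-L-z})(1-ie^{z-L})}.$$
Both $ie^{-z}$ and $-ie^z$ have positive real part on $S$, and $|1+v|\ge\max(1,|v|)$ when $\operatorname{Re}v\ge0$. Therefore
$$|\nabla\phi_L(z)|\le\min(1,e^{L-|x|}).\tag{2.1}$$

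For a Lipschitz function $G$ on $[0,\pi]$ write $G_L=G\circ\phi_L$ and $G_\infty(x+iy)=G(y)$. For $\nu\in\mathbb Z$ let $\chi_\nu$ be the indicator function of $\{\nu\le x<\nu+1\}$.

**Lemma 1.** *With constants depending only on $m$,*
$$\|[P,G_L]\chi_\nu\|_2^2\le C\operatorname{Lip}(G)^2\min(1,e^{L-|\nu|}),\qquad \|[P,G_L]\|_2^2\le C\operatorname{Lip}(G)^2L.$$
*If $L-|\nu|\to\infty$, then $[P,G_L(\cdot+\nu)]\chi_0\to[P,G_\infty]\chi_0$ in Hilbert–Schmidt norm.*

*Proof.* We first check that
$$\iint\chi_0(w)\,e^{|z-w|}\,|z-w|^2\,|K(z,w)|^2\,d\mu(z)\,d\mu(w)<\infty.\tag{2.2}$$
Write $w=x'+iy'$. For $|x-x'|\ge1$ we have $|K|^2\le Ce^{-m|x-x'|}$, which suffices because $m>1$.

The kernel is singular only at $x=x'$ with $y=y'\in\{0,\pi\}$, and the two cases are symmetric. Near the first, the integrand including the weights is at most
$$C(yy')^{p-1}\big((x-x')^2+(y+y')^2\big)^{-p}.$$
This is homogeneous of degree $-2$ in the three variables $(x-x',y,y')$, and it is integrable over the part $y,y'>0$ of the unit sphere. So (2.2) holds.

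After translation by $\nu$, the operator $[P,G_L]\chi_\nu$ has kernel
$$K(z,w)\big(G_L(w+\nu)-G_L(z+\nu)\big)\chi_0(w).$$
For $0\le x'<1$, integrating (2.1) along the segment from $w+\nu$ to $z+\nu$ gives
$$|\phi_L(z+\nu)-\phi_L(w+\nu)|^2\le|z-w|^2e^{1+|z-w|}\min(1,e^{L-|\nu|}).$$
With (2.2) this proves the first estimate, and summing over $\nu$ proves the second. Finally, $\phi_L(z+\nu)\to y$ pointwise as $L-|\nu|\to\infty$, so the last assertion follows by dominated convergence. ∎

### The translation-invariant model

For real $t$ define
$$Z(t)=\int_0^\pi e^{-ty}(\sin y)^{p-1}dy,\qquad \langle G\rangle_t=\frac1{Z(t)}\int_0^\pi G(y)\,e^{-ty}(\sin y)^{p-1}dy.$$
The function $Z$ extends to an entire function. Put
$$\gamma(t)=\langle F\rangle_t=\frac{Z(t+c)}{Z(t)},\qquad V(t)=\big\langle|F-\gamma(t)|^2\big\rangle_t.$$
Then $|F|\le1$, and $|\gamma|\le1$ on $\mathbb R$.

The Fourier transform in $x$ identifies $L^2(S,\mu)$ with $L^2(\mathbb R;\mathcal K)$, where $\mathcal K=L^2((0,\pi),(\sin y)^{p-1}dy)$. By the Cauchy–Riemann equation, $P$ acts on the fibre over $\xi$ as the rank-one projection $P_\xi$ onto $e^{-\xi y}$.

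Any bounded operator $A$ acting fibrewise satisfies
$$\|A\chi_0\|_2^2=\frac1{2\pi}\int_{\mathbb R}\|A_\xi\|_2^2\,d\xi.\tag{2.3}$$
This follows from the identity $\sum_j|\hat e_j(\xi)|^2=1/(2\pi)$, valid for every orthonormal basis $(e_j)$ of $L^2(0,1)$.

Since $\|[P_\xi,F]\|_2^2=2V(2\xi)$, Lemma 1 and (2.3) give
$$V\in L^1(\mathbb R).\tag{2.4}$$

**Lemma 2.** *For each $j\ge2$,*
$$\lim_{L\to\infty}\frac{2\pi}{L}\operatorname{tr}\big(T_{F_L^j}-T_{F_L}^{\,j}\big)=b_j:=\int_{\mathbb R}\big(\langle F^j\rangle_t-\gamma(t)^j\big)\,dt.$$

*Proof.* For any orthogonal projection $P$ and bounded operator $X$, telescoping gives
$$PX^jP-(PXP)^j=\sum_{l=1}^{j-1}P(XP)^{j-1-l}\,[P,X]\,[X^l,P]\,P.\tag{2.5}$$
If $[P,X]$ is Hilbert–Schmidt, this operator is trace class, with trace
$$\sum_{l=1}^{j-1}\big\langle P(XP)^{j-1-l}[P,X],\ [P,X^{*l}]\big\rangle_2.\tag{2.6}$$

Take $X=F_L$. Let $s_{L,\nu}$ be (2.6) with both entries of each inner product multiplied on the right by $\chi_\nu$. The trace equals $\sum_\nu s_{L,\nu}$, and Lemma 1 gives
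$$|s_{L,\nu}|\le C\min(1,e^{L-|\nu|}),$$
with $C$ independent of $L$ and $\nu$.

Now translate by $\nu$ and let $L-|\nu|\to\infty$. The contractions $F_L(\cdot+\nu)$ converge strongly to $F_\infty$, and the commutators multiplied by $\chi_0$ converge in Hilbert–Schmidt norm. Hence $s_{L,\nu}$ tends to the corresponding expression $s_\infty$ formed with $F_\infty$ and $\chi_0$.

Polarizing (2.3) and applying (2.6) in each fibre, we get
$$s_\infty=\frac1{2\pi}\int_{\mathbb R}\operatorname{tr}\big(P_\xi F^jP_\xi-(P_\xi FP_\xi)^j\big)\,d\xi=\frac{b_j}{4\pi}.$$
Thus $\sum_\nu s_{L,\nu}=2Ls_\infty+o(L)$, as required. ∎

## 3. A consequence of having no eigenvalues

For $|\lambda|>1$ define
$$\mathcal G(\lambda)=\int_{\mathbb R}\bigg(\frac1{\lambda-\gamma(t)}-\Big\langle\frac1{\lambda-F}\Big\rangle_t\bigg)dt.\tag{3.1}$$
The integrand equals
$$-\frac1{(\lambda-\gamma(t))^2}\Big\langle\frac{(F-\gamma(t))^2}{\lambda-F}\Big\rangle_t.\tag{3.2}$$
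By (2.4), the integral converges absolutely and locally uniformly. Its Laurent expansion is
$$\mathcal G(\lambda)=-\sum_{j\ge2}b_j\lambda^{-j-1}.$$

**Proposition 3.** *Fix $R>0$.*

*(a) For $\lambda\notin\Sigma$, the operator $T_{F_L}-\lambda$ is Fredholm of index zero. The spectrum of $T_{F_L}$ outside $\Sigma$ consists of isolated eigenvalues.*

*(b) If $\sigma(T_{F_L})\subset\Sigma$ along a sequence $L\to\infty$, then $\mathcal G$ extends holomorphically to $\mathbb C\setminus\Sigma$.*

*Proof.* Since $|F|$ is strictly decreasing, $\Sigma$ is a Jordan arc. So $\Omega=\widehat{\mathbb C}\setminus\Sigma$ is a simply connected domain. For $\lambda\in\Omega$ put
$$g_\lambda(y)=\int_0^y\frac{cF(s)}{\lambda-F(s)}\,ds,\qquad\text{so that}\qquad e^{g_\lambda}=\frac{\lambda-F}{\lambda-1}.$$
The map $\lambda\mapsto g_\lambda\in C^1[0,\pi]$ is holomorphic on $\Omega$ and vanishes at $\infty$.

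Let $g=g_\lambda\circ\phi_L$. Differentiating $T_{e^{sg}}e^{-sT_g}$ with respect to $s$ gives
$$T_{e^g}e^{-T_g}-I=\int_0^1Pe^{sg}(I-P)gP\;e^{-sT_g}\,ds.$$
The trace norm of the integrand is at most $\|[P,e^{sg}]\|_2\,\|[P,g]\|_2\,e^{\|g\|_\infty}$. By Lemma 1 this is $O(L)$, locally uniformly in $\lambda\in\Omega$. Therefore
$$D_L(\lambda)=\det\big(T_{e^g}e^{-T_g}\big)$$
is holomorphic on $\Omega$, with $D_L(\infty)=1$. The inequality $|\det(I+X)|\le e^{\|X\|_1}$ gives
$$\log|D_L|\le C_E\,L\quad\text{on each compact set }E\subset\Omega.\tag{3.3}$$

The operator $e^{-T_g}$ is invertible, and $T_{e^g}=(\lambda-T_{F_L})/(\lambda-1)$. So $T_{F_L}-\lambda$ is Fredholm of index zero, and it is invertible exactly when $D_L(\lambda)\ne0$. This proves (a).

For $|\lambda|>1$ we have $T_{e^g}e^{-T_g}=e^Ae^{-B}$, where
$$A=\operatorname{Log}(I-T_{F_L}/\lambda),\qquad B=T_{\operatorname{Log}(1-F_L/\lambda)}.$$
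By (2.5), $\|T_{F_L^j}-T_{F_L}^{\,j}\|_1\le j^2\|[P,F_L]\|_2^2$, so the power series for $A-B$ converges in trace norm. The logarithmic derivative of $s\mapsto\det(e^{sA}e^{-sB})$ is the constant $\operatorname{tr}(A-B)$. Hence
$$D_L(\lambda)=\exp\sum_{j\ge2}\frac{\operatorname{tr}\big(T_{F_L^j}-T_{F_L}^{\,j}\big)}{j\lambda^j},\qquad|\lambda|>1.\tag{3.4}$$

Under the hypothesis of (b), $D_L$ has no zeros in $\Omega$ along the given sequence. Then $u_L=(2\pi/L)\log D_L$, normalized by $u_L(\infty)=0$, is holomorphic on $\Omega$. By (3.3) the real parts are locally uniformly bounded above. So a subsequence converges locally uniformly to a holomorphic function $u$ on $\Omega$.

By (3.4) and Lemma 2, $u(\lambda)=\sum_{j\ge2}b_j/(j\lambda^j)$ near infinity. Thus $u'$ extends $\mathcal G$. ∎

## 4. The continuation does not exist

**Proposition 4.** *For all sufficiently large $R$, the function $\mathcal G$ has no holomorphic extension to $\mathbb C\setminus\Sigma$.*

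We continue $\mathcal G$ between the turns of the spiral. On crossing the curve $\gamma(\mathbb R)$ it picks up the derivative of a local inverse of $\gamma$. An extension of $\mathcal G$ would continue this inverse so far that its range would contain a pole of $\gamma$, which is impossible.

We need two facts about $Z$. First, Cauchy's beta integral [DLMF, 5.12.6] reads
$$Z(t)=\frac{2^{1-p}\,\pi\,\Gamma(p)\,e^{-\pi t/2}}{\Gamma\big(\frac{m+it}2\big)\,\Gamma\big(\frac{m-it}2\big)}.$$
Consequently
$$Z(t)=0\iff t=\pm i(m+2k),\quad k=0,1,2,\dots\tag{4.1}$$

Second, as $R\to\infty$,
$$R^pZ(Rs)=\int_0^{\pi R}e^{-sv}\big(R\sin(v/R)\big)^{p-1}dv\ \longrightarrow\ \Gamma(p)\,s^{-p}\tag{4.2}$$
locally uniformly for $\operatorname{Re}s>0$. Indeed, dominated convergence applies on $[0,\pi R/2]$, and the rest of the integral is $O(R^pe^{-\pi R\operatorname{Re}s/2})$.

*Proof of Proposition 4.* Suppose that the extension exists along a sequence $R\to\infty$. All points, sets and contours chosen in Steps 1–3 are independent of $R$ unless they carry a subscript $R$.

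**Step 1. Coordinates.** Write $\zeta=X+iY$, and for $X>0$ put
$$\tau(\zeta)=\frac{\kappa}{e^\zeta-1}.$$
Then $2\operatorname{Re}(1/\tau)=\sqrt2\,e^X\cos(Y-\pi/4)-1$. So $\operatorname{Re}\tau>0$ on
$$W=\big\{X>0,\ \ |Y-\pi/4|<\pi/2,\ \ \sqrt2\,e^X\cos(Y-\pi/4)>1\big\}.$$
The domain $W$ is convex, because $-\log\cos$ is convex. It contains the half-strip $\{X>0,\ 0\le Y\le\pi/2\}$.

By (4.1), the function $\gamma_R(\zeta)=\gamma(R\tau(\zeta))$ is holomorphic on $W$. By (4.2),
$$\gamma_R(\zeta)\ \longrightarrow\ \frac{\tau(\zeta)^p}{(\tau(\zeta)+\kappa)^p}=e^{-p\zeta}\qquad\text{locally uniformly on }W.\tag{4.3}$$

Let $\mathcal L=(2\pi i/p)\mathbb Z$ be the period group of $e^{-p\zeta}$. It permutes the lines
$$\Lambda_k=\{X-Y=(2k+1)\pi/p\},\qquad k\in\mathbb Z.$$
The set $\Lambda_0\cap W$ is a bounded open segment containing the point $\pi/p$. Let $\omega_*$ be its right endpoint. Then $\operatorname{Re}\omega_*>0$ and
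$$\tau(\omega_*)\in i\mathbb R.\tag{4.4}$$
Let $\omega_0$ be the point of $\Lambda_0$ with real part $-1$, and let $\ell=[\omega_0,\omega_*]$.

For every $R$, the arc $\Sigma$ lies in the compact set
$$\Sigma_\infty=\{e^{-\kappa s}:s\ge0\}\cup\{0\}.$$
For $\omega\in\Lambda_0$ we have $e^{-p\omega}=-e^{-\kappa p\operatorname{Re}\omega}$. This point is not in $\Sigma_\infty$, since the modulus of $e^{-\kappa s}$ determines $s$. We may therefore fix a convex open neighbourhood $U$ of $\ell$ and $d>0$ such that
$$\operatorname{dist}(e^{-p\omega},\Sigma_\infty)>d\qquad(\omega\in U).\tag{4.5}$$

Choose $\eta\in(0,1)$ so small that:

- $\eta^p<d/2$ and $2p\eta<d/2$;
- $\zeta_0=\operatorname{Log}(1+\kappa/\eta)$ has real part greater than $\operatorname{Re}\omega_*$;
- $\zeta_2=\operatorname{Log}(1+\kappa\eta)$ lies strictly between $\Lambda_{-1}$ and $\Lambda_0$.

The curve $s\mapsto\operatorname{Log}(1+\kappa/s)$, $\eta\le s\le1/\eta$, runs in $W$ from $\zeta_0$ to $\zeta_2$, and $\tau=s$ along it.

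Finally put $\zeta_1=\omega_*+\pi/p$. This point belongs to $W$ and lies strictly between $\Lambda_0$ and $\Lambda_1$.

**Step 2. Removing the tails.** The function $\log Z$ is convex on $\mathbb R$. Using this, (4.2) and the differentiated form of (4.2), we obtain for large $R$
$$|\gamma(t)|\le\frac{Z(t+R)}{Z(t)}\le\frac{Z((\eta+1)R)}{Z(\eta R)}\le\eta^p\qquad(t\le\eta R),$$
$$|\gamma(t)-1|\le|c|\,\langle y\rangle_t\le-\sqrt2\,R\,\frac{Z'(R/\eta)}{Z(R/\eta)}\le2p\eta\qquad(t\ge R/\eta).$$
So in both ranges $\gamma(t)$ is within $d/2$ of $\Sigma_\infty$.

Put $\lambda=e^{-p\omega}$ in (3.1). By (2.4), (3.2) and (4.5), the integral over these two ranges is holomorphic for $\omega\in U$. So is the integral of $\langle(\lambda-F)^{-1}\rangle_t$ over $[\eta R,R/\eta]$.

The assumed extension of $\mathcal G$ therefore shows that the remaining term, divided by $R$,
$$H_R(\omega)=\int_\eta^{1/\eta}\frac{ds}{e^{-p\omega}-\gamma(Rs)},$$
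extends holomorphically from a neighbourhood of $\omega_0$ to $U$. We keep the name $H_R$ for the extension.

**Step 3. Continuing an inverse branch.** For $q\in\Lambda_0\cap W$ let $\Pi_q$ be the polygonal path
$$\zeta_0\to\zeta_1\to q\to\zeta_2.$$
It lies in $W$. Its first segment lies to the right of $\omega_*$, and its other two segments meet $\bigcup_k\Lambda_k$ only at $q$. Hence $\Pi_q+\mathcal L$ meets $\ell$ only at $q$. Define
$$J_{R,q}(\omega)=\int_{\Pi_q}\frac{\tau'(\zeta)\,d\zeta}{e^{-p\omega}-\gamma_R(\zeta)}.$$
For large $R$, (4.3) has two consequences.

1. $J_{R,q}$ is holomorphic on any fixed bounded open set whose closure misses $\Pi_q+\mathcal L$.
2. $J_{R,q}=H_R$ near $\omega_0$. This is Cauchy's theorem: $|e^{-p\omega}|>1$ near $\omega_0$, while $|\gamma_R|<1$ on a fixed compact convex subset of $W$ containing both paths of integration.

Fix one such $q$. Choose an open disc $\Delta$ centred at $\omega_*$, of radius less than $\pi/p$, whose closure lies in $U\cap\{X>0\}$ and misses $\Pi_q+\mathcal L$. Choose $\omega_1\in\Delta\cap\ell$ different from $\omega_*$, and a point $q'$ strictly between $\omega_1$ and $\omega_*$. These points occur along $\ell$ in the order
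$$\omega_0,\quad q,\quad\omega_1,\quad q',\quad\omega_*.$$
For large $R$, the function $J_{R,q}$ is holomorphic on $\Delta$. By the identity theorem, $J_{R,q'}=H_R$ on a fixed neighbourhood of $[\omega_0,\omega_1]$.

Up to orientation, $\Pi_{q'}-\Pi_q$ is the boundary of the quadrilateral $Q\subset W$ with vertices $\zeta_1,q',\zeta_2,q$. It contains $\omega_1$ in its interior. It lies strictly between $\Lambda_{-1}$ and $\Lambda_1$, so it contains no other point of $\omega_1+\mathcal L$.

Take a sufficiently small disc $\Delta_1\subset\Delta$ centred at $\omega_1$. By (4.3) and Rouché's theorem, for large $R$ and $\omega\in\Delta_1$ the equation
$$\gamma_R(\zeta)=e^{-p\omega}$$
has exactly one root $\zeta_R(\omega)$ in $Q$. This root is simple, depends holomorphically on $\omega$, and tends to $\omega$ uniformly on $\Delta_1$.

Put $\tau_R=\tau\circ\zeta_R$. Then $\tau_R\to\tau$ on $\Delta_1$, and
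$$Z(R\tau_R(\omega)+c)=e^{-p\omega}\,Z(R\tau_R(\omega)).\tag{4.6}$$
Since $\gamma_R'(\zeta_R)\,\zeta_R'=-pe^{-p\omega}$, the residue theorem gives
$$H_R(\omega)-J_{R,q}(\omega)=J_{R,q'}(\omega)-J_{R,q}(\omega)=\pm\frac{2\pi i}{p}\,e^{p\omega}\,\tau_R'(\omega)\qquad(\omega\in\Delta_1).$$
The left side is holomorphic on $\Delta$. Therefore $\tau_R$ extends holomorphically to $\Delta$, and (4.6) holds throughout $\Delta$.

**Step 4. The contradiction.** Since $\operatorname{Re}c\ne0$, (4.1) shows that $Z(t)$ and $Z(t+c)$ have no common zero. Thus (4.6) implies
$$Z(R\tau_R(\omega))\ne0\qquad(\omega\in\Delta).\tag{4.7}$$
It also shows that $\tau_R(\omega)$ determines $e^{-p\omega}$. The latter function is injective on $\Delta$, so $\tau_R$ is univalent there.

The sequences $\tau_R(\omega_1)$ and $\tau_R'(\omega_1)$ converge. By Koebe's growth theorem the functions $\tau_R$ are locally bounded on $\Delta$. By Vitali's theorem, $\tau_R\to\tau$ locally uniformly on all of $\Delta$.

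The zeros of $Z$ are spread along the whole imaginary axis with bounded gaps. By (4.4) we can therefore choose zeros $t_R$ with $t_R/R\to\tau(\omega_*)$. The functions $\tau_R-t_R/R$ then converge to the nonconstant function $\tau-\tau(\omega_*)$, which vanishes at the centre of $\Delta$.

By Hurwitz's theorem, $R\tau_R$ takes the value $t_R$ in $\Delta$ for large $R$. This contradicts (4.7). ∎

## 5. Proofs of the theorems

### Proof of Theorem D

Fix $R$ as in Proposition 4. By Proposition 3(b), for all large $L$ the operator $T_{F_L}$ has a spectral point outside $\Sigma$. By Proposition 3(a), this point is an isolated eigenvalue. Transfer back to the disc, with $r=\tanh(L/2)$. ∎

### Proof of Theorem A

Fix $R$, $r$ and an eigenvalue $\lambda\notin\Sigma$ from Theorem D. The symbol is
$$\varphi(z)=e^{-c\operatorname{Im}a(rz)}=\frac{\overline{k(z)}}{h(z)},\qquad h(z)=e^{-ic\,a(rz)/2},\quad k(z)=e^{i\bar c\,a(rz)/2}.$$
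Both $h$ and $k$ are holomorphic and zero-free near $\overline{\mathbb D}$. Let $h_j,k_j$ be their Taylor polynomials. For large $j$, $h_j$ has no zeros in $\overline{\mathbb D}$, and $\varphi_j=\bar k_j/h_j\to\varphi$ uniformly there. Hence $T_{\varphi_j}\to T_\varphi$ in norm.

The point $\lambda$ is isolated in $\sigma(T_\varphi)$. The Riesz projections of $T_{\varphi_j}$ for any small circle around $\lambda$ converge to a nonzero projection. So there are $\lambda_j\in\sigma(T_{\varphi_j})$ with $\lambda_j\to\lambda$.

Take $j$ large. Then $T_{\varphi_j}-\lambda_j$ is Fredholm of index zero, by Proposition 3(a) and stability of the index. Also $\lambda_j\notin\varphi_j(\overline{\mathbb D})$, because $\varphi(\overline{\mathbb D})\subset\Sigma$. Thus the harmonic polynomial
$$f=\bar k_j-\lambda_jh_j=(\varphi_j-\lambda_j)h_j$$
has no zeros in $\overline{\mathbb D}$, and
$$T_f=(T_{\varphi_j}-\lambda_j)M_{h_j}.$$
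Since $M_{h_j}$ is invertible, $T_f$ is a non-invertible Fredholm operator of index zero. Hence $T_f$ and $T_f^*$ both have nontrivial kernel. ∎

### Proof of Theorem B

We have $\|z^\alpha\|^2=\alpha!/(m)_{|\alpha|}$, where $(m)_k=m(m+1)\cdots(m+k-1)$.

*Case $n=m=1$.* A continuous zero-free function on $\overline{\mathbb D}$ has winding number zero on the circle. Its Hardy space Toeplitz operator is therefore invertible, by the classical criterion for continuous symbols [D].

*Case $n=1$, $m>1$.* Theorem A gives a counterexample.

*Case $n=1$, $0<m<1$.* Here $M_z$ is a weighted shift with decreasing weights
$$w_k=\sqrt{\frac{k+1}{k+m}}=1+\frac{1-m}{2k}+O(k^{-2}).$$
Test $M_z+M_z^*$ on the vector with coordinates $\sin\frac{(k+1)\pi}{N+1}$, $0\le k<N$. For large $N$ this gives
$$b:=\max\sigma(M_z+M_z^*)\ge2w_N\cos\frac{\pi}{N+1}>2.$$
So $f=z+\bar z-b$ is a counterexample.

*Case $n\ge2$.* The closed span of $\{z_1^kz_2:k\ge0\}$ reduces $M_{z_1}$, and
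$$\|z_1^kz_2\|^2=\frac1m\cdot\frac{k!}{(m+1)_k}.$$
On this subspace, $M_{z_1}$ is therefore unitarily equivalent to $M_z$ on $A_{m+1}$. Let $f$ be the polynomial from Theorem A for $A_{m+1}$. Then $f(z_1)$ has no zeros in $\overline{\mathbb B}_n$, and its Toeplitz operator on $H_m(\mathbb B_n)$ has nontrivial kernel. ∎

### Proof of Theorem C

We compose with a thin Blaschke product, a standard way to turn spectrum into essential spectrum; compare [SZ]. Take $f$ from Theorem A, scaled so that $|f|\ge3$ on $\overline{\mathbb D}$.

Choose inductively points $z_j\in\mathbb D$, accumulating at every point of the circle, whose pseudohyperbolic distances satisfy $\rho(z_j,z_l)\ge1-2^{-j-l}$ for $j\ne l$. Their Blaschke product $\Theta$ satisfies
$$(1-|z_j|^2)\,|\Theta'(z_j)|=\prod_{l\ne j}\rho(z_j,z_l)\longrightarrow1.$$
Let $\beta_j$ be the automorphism of $\mathbb D$ with $\beta_j(0)=z_j$ and $(\Theta\circ\beta_j)'(0)>0$. By Montel's theorem and the Schwarz lemma, $\Theta\circ\beta_j(z)\to z$ locally uniformly.

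Let $g$ be the harmonic extension of a continuous surjection $\partial\mathbb D\to\overline{\mathbb D}$, and put
$$\Phi=f\circ\Theta+g.$$
This function is bounded and harmonic, and $|\Phi|\ge2$.

Given $|\zeta|\le1$, pass to a subsequence along which $z_j$ tends to a boundary point where $g=\zeta$. Then $\Phi\circ\beta_j-\zeta\to f$ boundedly and pointwise. For the unitaries $U_ju=(u\circ\beta_j)(\beta_j')^{m/2}$ we obtain
$$U_j(T_\Phi-\zeta)U_j^*=T_{\Phi\circ\beta_j-\zeta}\longrightarrow T_f\quad\text{strongly},$$
and the adjoints also converge strongly. Moreover $U_j^*\to0$ weakly, because $(1-|w|^2)^{m/2}u(w)\to0$ as $|w|\to1$ for every $u\in A_m$.

Take unit vectors $u\in\ker T_f$ and $v\in\ker T_f^*$. Then $U_j^*u$ and $U_j^*v$ are weakly null sequences of unit vectors with
$$\|(T_\Phi-\zeta)U_j^*u\|\to0,\qquad\|(T_\Phi-\zeta)^*U_j^*v\|\to0.$$
So $T_\Phi-\zeta$ is neither left nor right Fredholm. ∎
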